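\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1}: \textit{#2}\par\smallskip\noindent}
\newcommand{\head}[1]{\bigskip\noindent{\large #1}\par\smallskip\noindent}

\begin{document}

\title{Menus of Narratives with Unrestricted Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eliaz and Spiegler (2024) study a news platform that offers narratives and signals to consumers who differ in their cost of acting. They characterize the optimal menu when every signal is binary and always reports good news in the good state. I remove this restriction. For every continuous cost distribution with full support, there is an optimal menu with at most three items, which induces at most five informative plans of action. The bound of five is sharp. The optimum may have to understate good news, and the audience of the ``empowering'' narrative need not be an interval. Yet the polarized menu with no information, which Eliaz and Spiegler obtain for uniform costs, is optimal among all menus for every nonincreasing cost density.
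\end{abstract}

\section{Introduction}

A news outlet tells its readers what has happened, and it also suggests what determines success. Eliaz and Spiegler (2024), henceforth ES, model these two services as a signal about a state and a causal narrative. Consumers fit the narrative to aggregate data, and they choose the outlet that leaves them most hopeful. Since the data record everybody's behavior, the news given to one group changes what a narrative promises to another. A platform that designs a menu of outlets must take this externality into account.

ES's main results on this problem are their Propositions 3 and 4, which concern a binary environment called the ``American Dream''. The first describes an optimal menu. Consumers with low costs of acting adopt a false empowering narrative, intermediate ones may adopt the true narrative, and the rest adopt a narrative in which actions do not matter. The second shows that with uniform costs, the platform polarizes consumers without giving them any information.

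Both results assume that every signal is binary and reports good news with certainty in the good state. Any bias is therefore optimistic by assumption, and all signals are Blackwell-ordered, so information cannot separate consumers who share a narrative. ES note that the restriction involves a loss of generality. This paper solves the problem without it.\bigskip

\noindent\textit{Overview of model and results}

\noindent I allow arbitrary menus of arbitrary experiments. I also allow a general prior and general success probabilities.

Proposition \ref{main} reduces the platform's problem to a finite-dimensional program and describes its solution. Three items suffice, and they induce at most five informative plans of action. As costs rise, consumers adopt the empowering narrative, the true narrative, the empowering narrative again, and finally a narrative that induces inaction. Some of these segments may be empty. The true narrative never coexists with the ``denial'' narrative.

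Proposition \ref{sharp} shows that this description cannot be shortened, even at ES's parameter values. For some cost distributions, every optimum has all four segments and at least five informative plans. No menu in ES's class is then optimal.

Section 4 gives explicit solutions. Proposition \ref{concave} extends ES's no-information result from the uniform density and restricted signals to every nonincreasing density and all signals. Proposition \ref{convex} shows that for nondecreasing log-concave densities, and all parameter values, a single optimistic signal is optimal.

\section{A Model}

The state $t$, the action $a$ and the outcome $y$ take values in $\{0,1\}$, with
\[
p(t=1)=\pi\in(0,1),\qquad p(y=1\mid t,a)=af_t,\qquad 0<f_1<f_0\le 1 .
\]
A consumer of type $c$ has utility $ty-ca$. Types have a continuous, strictly increasing cdf $F$ on $[0,1]$, with $F(0)=0$. The \textit{American Dream parameters} used by ES are $\pi=\frac12$, $f_0=1$, $f_1=\frac12$. Write
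\[
H(\theta)=\int_0^\theta F(c)\,dc,\qquad S(\theta)=\theta-H(\theta).
\]
Statements about types hold up to null sets.

A \textit{menu} is a set of items, each consisting of a Blackwell experiment about $t$ and a narrative. A consumer updates correctly about $t$ and predicts $y$ with his narrative. The true narrative $N^*$ uses $p(y\mid t,a)$. The empowering narrative $N^a$ uses $p(y\mid a)$, the fatalistic narrative $N^t$ uses $p(y\mid t)$, and the denial narrative $N^\emptyset$ uses $p(y)$. These probabilities are computed from the behavior of the whole population. I call $N^t$ and $N^\emptyset$ \textit{passive}.

An experiment and a response to it induce a \textit{plan} $(x,z)$, where $x=\Pr(a=1\mid t=1)$ and $z=\Pr(a=1\mid t=0)$. The plan is \textit{informative} if $x\ne z$. Let
\[
m=x+\frac{1-\pi}{\pi}z=\frac{\Pr(a=1)}{\pi},
\]
and let $X,Z,M$ be the population averages of $x,z,m$. Define
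\[
\rho=p(t=1\mid a=1)=\frac XM,\qquad \beta=p(y=1\mid a=1)=\rho f_1+(1-\rho)f_0 .
\]
I divide all payoffs by $\pi$. Type $c$'s ex-ante anticipatory utility from a plan is then
\begin{equation}\label{pay}
\begin{array}{llcll}
N^a: & \beta x-cm, &\qquad& N^t: & f_1X-cm,\\
N^*: & f_1x-cm, && N^\emptyset: & \pi\beta M-cm .
\end{array}
\end{equation}
Inaction under the better passive narrative yields $\kappa M$, where
\[
\kappa=\max\{f_1\rho,\ \pi\beta\}.
\]
Both $\beta$ and $\kappa$ are functions of $\rho$.

\begin{definition}[Equilibrium]
An equilibrium of a menu is a measurable assignment of an item and a response to each type, such that each type maximizes (\ref{pay}) over all items and responses, given the aggregates that the assignment generates.
\end{definition}

The platform chooses a menu and an equilibrium to maximize $W=\int U\,dF$, where $U(c)$ is type $c$'s payoff. If nobody acts, then $W=0$, which full information with $N^*$ beats. I therefore assume $M>0$.\bigskip

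\noindent\textit{Indirect utility}

\noindent Every option gives a payoff of the form $b-cm$, which I call its \textit{line}. The function $U$ is the upper envelope of the available lines, so it is convex, with slopes in $[-1/\pi,0]$. Let $w\ge0$ be the best payoff from inaction that the menu offers. Then $w\le U(c)\le\max\{w,\beta-c\}$, so $U$ first reaches $w$ at some $k\le\beta-w$.

Types above $k$ never act. Types below $k$ are \textit{active}: they adopt $N^a$ or $N^*$ and have $m>0$. They also have $x\ge z$, since they could ignore the signal and act with probability $x$. Hence $\rho\in[\pi,1]$.

By convexity, there is a finite measure $\nu$ on $(0,k]$ such that
\begin{equation}\label{U}
U(c)=w+\int(\theta-c)^+\,d\nu(\theta).
\end{equation}
The line of an active type $c$ is given by
\begin{equation}\label{bm}
m(c)=\nu((c,k]),\qquad b(c)=w+\int_{(c,k]}\theta\,d\nu(\theta).
\end{equation}
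Both $m$ and $b$ are nonincreasing, while the root $b/m$ of the line is nondecreasing. Moreover, $M=\int F\,d\nu$ and $W=w+\int H\,d\nu$.\bigskip

\noindent\textit{Pooling equilibria}

\noindent For $\rho\in[\pi,1]$, let $k(\rho)$ be the unique solution of
\begin{equation}\label{krho}
k+\kappa F(k)=\rho\beta .
\end{equation}
In the \textit{pooling equilibrium} $E(\rho)$, types below $k(\rho)$ adopt $N^a$ with the plan
\[
x=1,\qquad z=\frac{\pi(1-\rho)}{(1-\pi)\rho},
\]
whose line is $\beta-c/\rho$. The other types adopt the better passive narrative. The platform earns $\beta-S(k(\rho))/\rho$. These two-item menus belong to ES's class.

\section{Analysis}

I first illustrate why a platform may want to suppress good news, and then turn to the general characterization.

\subsection{An Example: ``Cautious News''}

Take the American Dream parameters, and for this example only, let types be discrete. A share $\frac1{10}$ of consumers have cost $\frac1{12}$, a share $\frac18$ have cost $\frac12$, and the rest have cost $1$.

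Suppose first that signals are restricted as in ES. Let a middle type act under $N^a$, with a signal that reports good news in the bad state with probability $q$. No active consumer chooses a noisier signal, so $\beta\le1-\frac1{2(1+q)}\le\frac{1+q}2$. The middle type therefore earns at most zero, as he does under $N^*$. Thus, if the menu contains a passive narrative, only low types act, and
\[
W\le \tfrac7{12}X+\tfrac34X(1-X)\le\tfrac{151}{1200}.
\]
Without a passive narrative, $W\le\frac3{40}$, which is smaller.

Now offer $N^\emptyset$, together with $N^a$ and a signal that reports good news with probability $\frac45$ in the good state and never in the bad state. Let low types always act, and let middle types act on good news. Then $X=\frac15$, $Z=\frac1{10}$, $\beta=\frac23$ and $w=\frac1{10}$. Low types earn $\frac12$, against $\frac7{15}$ from following the signal. Middle types earn $\frac2{15}>w$. This is an equilibrium, and $W=\frac{173}{1200}$.

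Because bad news is inconclusive, low types ignore it. Their successes in the bad state raise $\beta$. This makes acting attractive to the middle types, who need good news to be reliable.

\subsection{A Characterization Result}

Consider the following program. Choose $\rho\in[\pi,1]$, $k\in(0,1)$ and a finite measure $\nu$ on $(0,k]$. Put $M=\int F\,d\nu$ and $w=\kappa M$, define $b$ and $m$ by (\ref{bm}), and let
\[
T=\{c<k:\ b(c)\le f_1\min\{1,m(c)\}\}.
\]
The set $T$ is an interval, since $b$ is nonincreasing and $b/m$ is nondecreasing. \textit{Program (P)} maximizes $w+\int H\,d\nu$ subject to
\begin{gather}
w+\int\theta\,d\nu=\beta, \tag{P1}\\
\nu((0,k])\le1/\pi, \tag{P2}\\
w\le(\beta-k)\,\nu(\{k\}), \tag{P3}\\
0\le\rho M-\frac1\beta\int_0^kb\,dF\le\Big(\frac1{f_1}-\frac1\beta\Big)\int_Tb\,dF. \tag{P4}
\end{gather}
The first three constraints ensure that $N^a$ can deliver every active type's line. The types in $T$ can also get their lines from $N^*$, with a higher $x$. The last constraint says that narratives can be allocated within $T$ so that the data reproduce $\rho$.

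\begin{proposition}\label{main}
For every $(\pi,f_0,f_1,F)$, an optimal menu exists. Its payoff is the value of (P), which is attained by a measure with at most six atoms. Every optimal equilibrium has the following properties.\medskip\newline
$(i)$ There is $k\in(0,1)$ such that types above $k$ adopt a passive narrative and never act. Types below $k$ act with a positive probability that is nonincreasing in $c$.\medskip\newline
$(ii)$ Either all types below $k$ play $a=t$, or an interval of the lowest types adopt $N^a$ and have $z>0$. The first case is impossible if $f_0\ge2f_1$.\medskip\newline
$(iii)$ The narratives $N^*$ and $N^\emptyset$ are not both adopted.\medskip\newline
Moreover, the optimum can be chosen to have the following form.\medskip\newline
$(iv)$ The menu has one passive item and at most one item for each of $N^a$ and $N^*$. Active types form three consecutive, possibly empty intervals, which adopt $N^a$, $N^*$ and $N^a$. They use at most five informative plans, and their experiments have at most seven signals in total. If some optimal equilibrium does not use $N^*$, then two items, three informative plans and four signals suffice.
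\end{proposition}

All proofs are in the Appendix. The idea behind the bound is that once $\rho$, $k$ and $T$ are fixed, the externality enters through a few linear constraints. For part $(iii)$, observe that a consumer can be moved from $N^*$ to $N^a$ without changing his line, by lowering $x$ and raising $z$. The move raises both $p(y=1\mid a=1)$ and $p(y=1)$, but it lowers $p(y=1\mid t=1)$. The only consumers it hurts are fatalists.

The next result shows that the full structure in $(iv)$ can be needed.

\begin{proposition}\label{sharp}
Under the American Dream parameters, there is a continuous, strictly increasing $F$ for which every optimal equilibrium uses at least five distinct informative plans. In every such equilibrium, four sets of types of positive measure, ordered by increasing cost, adopt $N^a$, $N^*$, $N^a$ and $N^t$. A positive measure of active types have $x<1$.
\end{proposition}

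In ES's class of menus, every active type has $x=1$. None of those menus is optimal for this distribution. The interval structure in their Proposition 3 also fails, because consumers who hold the true model lie between two audiences of the same false one.

\section{Monotone Densities}

The distribution in Proposition \ref{sharp} has several sharp peaks. I now solve the problem for two classes of monotone densities, both of which contain the uniform one.

\subsection{Nonincreasing Densities}

\begin{proposition}\label{concave}
Take the American Dream parameters and let $F$ be concave. Let $k^*$ be the unique solution of
\[
k^*=\tfrac38\big(1-F(k^*)\big).
\]
Offering $N^a$ and $N^\emptyset$ with no information is optimal among all menus. In every optimal equilibrium, types below $k^*$ adopt $N^a$ and always act, while types above $k^*$ adopt $N^\emptyset$ and never act.
\end{proposition}

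For uniform costs, $k^*=\frac3{11}$, which is the cutoff in ES's Proposition 4. Thus, polarization without information requires neither their restriction on signals nor uniformity. It is enough that lower costs are weakly more common than higher ones.

\subsection{Nondecreasing Densities}

\begin{proposition}\label{convex}
Suppose $F$ has a nondecreasing, log-concave density on $(0,1)$. For every $(\pi,f_0,f_1)$, every optimal equilibrium has the plans and payoffs of a pooling equilibrium $E(\rho)$, where $\rho$ maximizes $\beta-S(k(\rho))/\rho$ over $[\pi,1]$.
\end{proposition}

Here ES's restriction on signals emerges as a result. The class includes $F(c)=c^n$ for all $n\ge1$. The optimal signal can be informative. For example, with $F(c)=c^2$ and the American Dream parameters, $E(\frac45)$ yields about $0.114$, whereas the uninformative $E(\frac12)$ yields about $0.108$. Hence concavity cannot be dropped from Proposition \ref{concave}.

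\section{Discussion of Related Literature}

The model and the data externality are due to ES, who build on Spiegler (2016) and Eliaz and Spiegler (2020). Parts $(i)$ and $(ii)$ of Proposition \ref{main}, and the use of one experiment per narrative, extend features of their Proposition 3. My comparisons and numbering refer to their March 2024 text. A revision dated January 2026 is listed as forthcoming in \textit{Theoretical Economics}. I have seen only its abstract, which reports that the optimal menu can polarize consumers without transmitting information.

Several tools come from information design. Describing information by a convex indirect utility, and merging a menu into one experiment when actions are binary, follow Kolotilin et al.\ (2017). Bounding the number of signals by counting side constraints is familiar from Le Treust and Tomala (2019) and Doval and Skreta (2024). Madsen and Shmaya (2024) use a similar count in a screening problem. Bergemann et al.\ (2018) obtain small optimal menus when experiments are sold for money. Here there are no prices, and the payoff from an experiment depends on the narrative and on aggregate behavior. Separating types by lowering $x$ resembles money burning, so Proposition \ref{convex} is close in spirit to the pooling results of Hartline and Roughgarden (2008).

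Like ES's results on menus, mine concern a binary environment. I do not treat larger state or action spaces. For hump-shaped densities, Proposition \ref{main} applies, but I have not determined when pooling is optimal.

\bigskip
\noindent{\LARGE Appendix: Proofs}

\head{Preliminaries}
Suppose $U\ge\max\{0,\beta-c/\pi\}$, and let $(b,m)$ be a supporting line of $U$ at $c$, with $0<m\le1/\pi$. Then $b-cm\ge\pi m(\beta-c/\pi)$, so $b\ge\pi\beta m$. A pair $(x,m)$ with $\pi m\le x\le\min\{1,m\}$ defines a plan with $z\le x$. Consequently:
\begin{equation}\label{feas}
\begin{array}{l}
N^a\text{ delivers the line, with }x=b/\beta,\text{ if and only if }b\le\beta\min\{1,m\};\\[2pt]
N^*\text{ delivers the line, with }x=b/f_1,\text{ if and only if }b\le f_1\min\{1,m\}.
\end{array}
\end{equation}

\begin{lemma}\label{impl}
Fix $\rho$, the associated $\beta$, and $w>0$. Assign to each type either inaction, valued at $w$, or a plan under $N^a$ or $N^*$. Suppose each type weakly prefers his assignment to all other assignments, to $w$, and to $\beta-c/\pi$. If $X=\rho M$ and $w\in\{f_1X,\pi\beta M\}$, then the assignment is an equilibrium of some menu.
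\end{lemma}

\noindent\textit{Proof.} Offer the relevant passive narrative. Offer each assigned plan as a binary experiment that recommends an action, together with its narrative. An assigned plan satisfies $\beta x-cm\ge x(\beta-c/\pi)$, so $x\ge z$. Reversing its recommendations is therefore no better than ignoring them and acting with probability $1-x$. Ignoring a signal yields at most $\max\{w,\beta-c/\pi\}$. Hence no deviation is profitable. $\square$\medskip

Call an equilibrium \textit{complete} if $U(0)=\beta$ and $w=\kappa M$.

\begin{lemma}\label{compl}
If an equilibrium is not complete, some complete equilibrium has a strictly higher $W$.
\end{lemma}

\noindent\textit{Proof.} Hold $\rho,\beta,\kappa$ fixed. For $\mu\in[1,1/\pi]$ and $w'\ge w$, let each type choose the best of three options: his old choice, the $N^a$ plan with $(x,m)=(1,\mu)$, and inaction valued at $w'$. Denote the resulting aggregates by $X(\mu,w')$ and $M(\mu,w')$.

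These functions are continuous. Indeed, distinct optimal lines tie only at the countably many kinks of the envelope, and an old line identical to a new one has the same plan. Both functions are nonincreasing in $w'$, and they vanish exactly when $w'\ge\beta$. Also, $X(\mu,w)\ge X$ and $M(1/\pi,w)\ge M$.

Since $\rho w\le\kappa X$, the equation $\rho w'=\kappa X(\mu,w')$ has a unique solution $w(\mu)\ge w$, which is continuous in $\mu$. Let
\[
D(\mu)=X(\mu,w(\mu))-\rho M(\mu,w(\mu)).
\]
At $\mu=1$, all active types choose the new plan, so $D(1)\ge0$. If $D(1/\pi)\le0$, then $D$ has a zero, and Lemma \ref{impl} gives a complete equilibrium.

Suppose instead that $D(1/\pi)>0$, and fix $\mu=1/\pi$. Then $w(\mu)>\kappa M(\mu,w(\mu))$, so some $w''\in[w,w(\mu))$ satisfies $w''=\kappa M(\mu,w'')$. Since $\kappa X(\mu,w'')\ge\rho w(\mu)>\rho w''$, we have
\[
X(\mu,w'')>\rho M(\mu,w'').
\]
On the other hand, always acting minimizes $x-\rho m$ among plans with $x\ge z$. Hence $X(\mu,w)\le\rho M(\mu,w)$. It follows that at $w'=w$,
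\[
\int_{\rm active}b\,dF\le\rho\beta\int_{\rm active}m\,dF .
\]
Raising $w'$ to $w''$ removes the active types with the highest ratios $b/m$, so this inequality persists. Now move the users of $N^*$ to $N^a$ in order of cost, keeping their lines, as (\ref{feas}) allows. This leaves $M$ unchanged and lowers $X$ continuously to $\int_{\rm active}b\,dF/\beta\le\rho M$. Stop when $X=\rho M$, and apply Lemma \ref{impl}.

In both cases, the new indirect utility is at least $U$. It differs from $U$, since otherwise the original equilibrium would be complete. As $F$ has full support, $W$ rises strictly. $\square$

\head{Proposition \ref{main}}
\step{1}{Complete equilibria correspond to feasible points of (P).}
A complete equilibrium satisfies (P1) and (P2). Letting $c\uparrow k$ in $b(c)\le\beta m(c)$ gives (P3). Active types have $x=b/\beta$ or $x=b/f_1$, the latter only in $T$, which gives (P4).

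Conversely, take a feasible point and define $U$ by (\ref{U}). By (P1) and (P2), $U\ge\beta-c/\pi$ and $b\le\beta$. By (P3) and the monotonicity of $b/m$, we have $b\le\beta m$. Assign $N^*$ to an initial subinterval of $T$, and $N^a$ to the other active types. By (P4), the subinterval can be chosen so that $X=\rho M$. Now use (\ref{feas}) and Lemma \ref{impl}.

By Lemma \ref{compl}, the platform's problem and (P) have the same supremum.

\step{2}{Existence.}
I use Richter's (1957) theorem: given a finite measure and $n$ integrable real functions, some nonnegative measure with at most $n$ atoms gives each function the same integral.

Take a feasible point, and let $l\le h$ be the endpoints of $T$. The ten quantities
\[
\begin{gathered}
\nu((0,k]),\quad \nu(\{k\}),\quad \int\theta\,d\nu,\quad \int F\,d\nu,\quad \int H\,d\nu,\quad \int_0^kb\,dF,\\
\int_l^hb\,dF,\quad b(l),\quad b(h-),\quad m(h-)
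\end{gathered}
\]
are integrals of bounded functions against $\nu$. Omit the last four if $T$ is null. A measure that preserves these quantities has the same objective value. It is feasible, because the inequalities
\begin{equation}\label{T}
b(l)\le f_1,\qquad b(h-)\le f_1m(h-)
\end{equation}
ensure that its own set $T$ contains $(l,h)$. Thus ten atoms suffice.

By Step 1, there is a maximizing sequence of equilibria in which active types form at most eleven intervals, each with one narrative and one plan. Pass to a subsequence along which the narratives are constant and the cutoffs, plans and $\rho$ converge. Since $W\le w+\beta X\le2M$, the limit has $M>0$. After deleting degenerate intervals, it satisfies the hypotheses of Lemma \ref{impl}. It is therefore optimal.

\step{3}{Counting plans.}
Among optimal solutions of (P), choose one with the fewest atoms, say $n$. Fix $\rho$, $k$ and the locations of the atoms. Also fix this solution's interval $T$, which is a union of steps of $m$.

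Suppose $T$ is nonempty. Consider the linear program whose variables are the $n$ masses and two numbers $\xi,\xi'\ge0$. Its objective is that of (P). Its seven constraints are (P1)--(P3), the two inequalities (\ref{T}), and
\[
\xi+\xi'=\int_Tb\,dF,\qquad \rho M=\frac1\beta\int_0^kb\,dF+\Big(\frac1{f_1}-\frac1\beta\Big)\xi .
\]
The feasible set is bounded, it contains the chosen solution, and all its points are feasible for (P). A basic optimal solution has at most seven positive variables, including slacks. By minimality, all $n$ masses are positive. At least one of $\xi,\xi'$ is positive, so $n\le6$.

Assign $N^*$ to the initial subinterval of $T$ over which $b$ integrates to $\xi$. This splits at most one step, and does so only if $\xi\xi'>0$. If (P2) binds, the first step has the uninformative plan $(1,1)$. The number of informative plans is therefore at most
\[
(n-1)+\mathbf 1[\text{(P2) is slack}]+\big(\mathbf 1[\xi>0]+\mathbf 1[\xi'>0]-1\big)\le5 .
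\]

Now suppose that some optimum does not use $N^*$, as happens when $T$ is empty. Apply Richter's theorem to that optimum. Then use the linear program with only four constraints: (P1)--(P3), and equality on the left of (P4). The same count gives at most three informative plans.

\step{4}{One experiment per narrative.}
Fix $N^a$ or $N^*$, and let $\gamma$ be $\beta$ or $f_1$ accordingly. List the plans assigned under this narrative, together with $(1,1)$ and $(0,0)$, in decreasing order of $m$. Each assigned line is maximal on an interval. Hence the crossing points $\theta_i$ of consecutive lines are increasing and lie in $[0,\gamma]$.

The differences between consecutive plans satisfy $\gamma\Delta x_i=\theta_i\Delta m_i$, so $\Delta x_i\ge0$ and $\Delta z_i\ge0$. Send signal $i$ with probability $\Delta x_i$ in state $1$ and $\Delta z_i$ in state $0$. Acting on signal $i$ adds $(\theta_i-c)\Delta m_i$ to the payoff, so the best responses generate only listed plans. This single experiment can therefore replace all the items with that narrative. It has one more signal than there are informative plans in the list. This proves $(iv)$.

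\step{5}{Parts $(i)$ and $(ii)$.}
An optimum is complete, so $w>0$, and $(i)$ follows from Section 2.

If $\rho<1$, then $U(0)=\beta>f_1$, so the lowest types adopt $N^a$. They have $m>1$, and hence $z>0$. Otherwise, $U\ge\beta-c$, which would force $(x,z)=(1,0)$ for all active types.

If $\rho=1$, every active line has the form $x(f_1-c)$, and completeness forces $x=1$. Then $w=f_1F(k)$ and $k<f_1$. Suppose $f_0\ge2f_1$, and take $\rho'$ slightly below $1$, with associated $\beta'$. On $[0,k]$,
\[
(\beta'-c/\rho')-(f_1-c)=(1-\rho')(f_0-f_1-c/\rho')>0 .
\]
The cutoff of $E(\rho')$ solves $\beta'-c/\rho'=f_1F(c)$, so it exceeds $k$. Every type is then better off in $E(\rho')$, a contradiction.

\step{6}{Part $(iii)$.}
Suppose an optimum uses both $N^*$ and $N^\emptyset$. Then $\kappa=\pi\beta$, which implies $\rho<1$ and $\beta>f_1$. Since $N^*$ is used, $\int_0^kb\,dF<\beta\rho M$.

For $\rho'\in[\pi,\rho]$, with associated $\beta'\ge\beta$, let
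\[
\widetilde U=\max\{U,\ \beta'-c/\pi,\ w'\}.
\]
Here $w'\ge w$ is the unique solution of $w'=\pi\beta'M'$, and $M'$ is computed from the slopes of $\widetilde U$. As in Lemma \ref{compl}, this solution exists and varies continuously. By (\ref{feas}), $N^a$ delivers every active line of $\widetilde U$ at $\beta'$. Let $X'$ be the resulting average of $x$.

The continuous function $\rho'M'-X'$ is positive at $\rho'=\rho$. It is nonpositive at $\rho'=\pi$, because $x\ge\pi m$. It therefore vanishes at some $\rho'<\rho$. Lemma \ref{impl} gives an equilibrium with $\widetilde U\ge U$ and $\widetilde U(0)>U(0)$, a contradiction. $\blacksquare$

\head{Proposition \ref{sharp}}
The construction uses one large group of active consumers to determine the aggregates, and five small groups that need different plans.

\step{1}{The target.}
Let $\rho^\circ=\frac{19}{20}$, $\beta^\circ=\frac{21}{40}$ and $\theta_0=\frac12(\rho^\circ)^2>\frac49$. Let
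\[
(\theta_1,\dots,\theta_5)=(0.48,\ 0.485,\ 0.49,\ 0.495,\ 0.5).
\]
The line $L_1(c)=\beta^\circ-c/\rho^\circ$ has root $r_1=0.49875$, and $L_1(\theta_1)=\frac3{152}$. Let $L_2$ pass through $(0,\frac12)$ and $(\theta_1,\frac3{152})$. Its root $r_2=0.48\cdot\frac{76}{73}$ lies in $(r_1,\frac12)$.

Choose $r_3\in(r_2,\frac12)$, and put $r_4=\frac12$ and $r_5=\beta^\circ$. For $i=2,3,4$, let $L_{i+1}$ pass through $(\theta_i,L_i(\theta_i))$ and $(r_{i+1},0)$. The five lines become strictly flatter as $i$ rises. Set
\[
u_i^\circ=L_i(\theta_i),\qquad w^\circ=u_5^\circ>0,\qquad A=2w^\circ,\qquad\lambda=\tfrac1{40}-w^\circ>0 .
\]
Deliver $L_1$ and $L_5$ by $N^a$, and $L_2,L_3,L_4$ by $N^*$. By (\ref{feas}), this defines five distinct informative \textit{target plans}. The first two have $x=1$, and the other three have $0<x<1$.

\step{2}{The distribution.}
Put $u_0=L_1(\theta_0)=\frac1{20}$. For $u=(u_1,\dots,u_5)$, define
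\[
m_i(u)=\frac{u_{i-1}-u_i}{\theta_i-\theta_{i-1}},\qquad b_i(u)=u_i+\theta_im_i(u).
\]
Let $x_1(u)=1$, $x_i(u)=2b_i(u)$ for $i=2,3,4$, and $x_5(u)=b_5(u)/\beta^\circ$. At $u^\circ$, these formulas give the target plans. Define the affine functions
\[
v_i(u)=u_i-w^\circ+\lambda x_i(u)+\theta_0m_i(u).
\]
The coefficient of $u_i$ in $v_i$ is some $-\alpha_i<0$, because $\theta_i-\theta_{i-1}<\theta_0$. For $i\ge2$, the coefficient of $u_{i-1}$ is some $\gamma_i>0$.

For $\eta>0$, put $p_5=1$ and $p_i=(p_{i+1}\gamma_{i+1}+\eta)/\alpha_i$ for $i\le4$. Then $\Phi=\sum_ip_iv_i$ satisfies
\begin{equation}\label{Phi}
\Phi(u^\circ)-\Phi(u)=\eta\sum_{i\le4}(u_i-u_i^\circ)+\alpha_5(u_5-w^\circ).
\end{equation}
Let $\delta=\lambda w^\circ(2-1/\beta^\circ)\in(0,\lambda)$. The $p_i$ stay bounded away from zero as $\eta\to0$. Fix $\eta$ such that $4\eta<\delta\min_ip_i$.

The distribution $F_\varepsilon$ is a mixture of uniform distributions. Group $0$ has mass $A$ on $[\theta_0-\varepsilon^2,\theta_0]$. For $i=1,\dots,5$, group $i$ has mass $\varepsilon p_i$ on $[\theta_i-\varepsilon^2,\theta_i]$. A mass $\varepsilon^2$ is spread over $[0,1]$. The remaining mass lies on $[\frac34,1]$, where nobody acts.

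\step{3}{Bounds on the platform's payoff.}
Let $\Gamma(X)=\frac{11}{20}X-\frac12X^2$. Note that $\Gamma'(A)>0$ and $\Gamma'(A)-\beta^\circ+w^\circ=\lambda$. In any equilibrium with $w=X/2$,
\[
w+(\beta-w)X-\theta_0M=\Gamma(X)-\tfrac12M(\rho-\rho^\circ)^2 .
\]
Every type in group $0$ satisfies $U-w\le(\beta-w)x-\theta_0m+2\varepsilon^2$. Let $X_0\le A$ be that group's contribution to $X$. Using $W=w+\int(U-w)\,dF_\varepsilon$, and bounding $\Gamma$ by its tangent at $A$, we obtain
\begin{equation}\label{upper}
\begin{split}
W\le{}&\Gamma(A)-\Gamma'(A)(A-X_0)-\tfrac12M(\rho-\rho^\circ)^2\\
&+\int_{\text{groups }1,\dots,5}\big[U-w+(\Gamma'(A)-\beta+w)x+\theta_0m\big]\,dF_\varepsilon+O(\varepsilon^2).
\end{split}
\end{equation}
If all of group $0$ adopts $N^a$ with $x=1$, this holds with equality up to $O(\varepsilon^2)$.

For a lower bound, take $(\mu,w)$ in a small closed square centered at $(1/\rho^\circ,w^\circ)$, and redraw the lines as follows:
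\begin{itemize}
\item $L_1=\beta^\circ-\mu c$, and $L_2$ joins $(0,\frac12)$ to $(\theta_1,L_1(\theta_1))$;
\item $L_5$ joins $(\beta^\circ,0)$ to $(\theta_5,w)$, and $L_4$ joins $(\frac12,0)$ to $(\theta_4,L_5(\theta_4))$;
\item $L_3$ joins $(\theta_2,L_2(\theta_2))$ to $(\theta_3,L_4(\theta_3))$.
\end{itemize}
The slopes keep their order, and the same narratives deliver the lines. Let every type choose among these lines and $w$. The aggregates are continuous in $(\mu,w)$, with $X=A+O(\varepsilon)$ and $M=A\mu+O(\varepsilon)$ uniformly. Hence the map
\[
(\mu,w)\mapsto\big(\mu+(X/\rho^\circ-M)/A,\ X/2\big)
\]
sends the square into an $O(\varepsilon)$-neighborhood of its center. By Brouwer's theorem it has a fixed point, which is an equilibrium by Lemma \ref{impl}. Therefore, the optimal payoff satisfies
\begin{equation}\label{lower}
W\ge\Gamma(A)+\varepsilon\Phi(u^\circ)+o(\varepsilon).
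\end{equation}

\step{4}{Limits of optimal equilibria.}
Take any sequence of optimal equilibria with $\varepsilon\to0$. Since $W\le2M$, the aggregate $M$ stays bounded away from zero. Active types have $\beta x\ge cm$, so $\rho\beta\ge\theta_0-o(1)>\frac49$. This implies $\rho>\frac23$. By completeness, inactive types adopt $N^t$, and $w=X/2$.

Comparing (\ref{upper}) with (\ref{lower}) gives $X_0\to A$ and $\rho\to\rho^\circ$. Hence $w\to w^\circ$ and $W\to\Gamma(A)$. Pass to a subsequence along which $U$ converges uniformly to some $\widehat U$, and put $u_i=\widehat U(\theta_i)$ for $i\ge1$.

Since $\Gamma(A)=w^\circ+A(u_0-w^\circ)$, we have $\widehat U(\theta_0)=u_0$. The average line of group $0$ converges to a supporting line of $\widehat U$ at $\theta_0$ with slope $-1/\rho^\circ$. This is the original line $L_1$. Thus $u_1\ge u_1^\circ$. Clearly, $u_5\ge w^\circ$.

By convexity, types in group $i\ge1$ satisfy $m\le m_i(u)+o(1)$ and $b\le b_i(u)+o(1)$, uniformly. Group $5$ cannot be active under $N^*$, which gives it at most $\varepsilon^2$. Hence $x\le x_i(u)+o(1)$ in every group.

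Along a further subsequence, let $d_i\ge0$ be the limit of group $i$'s average of
\[
\lambda\big(x_i(u)-x\big)+\theta_0\big(m_i(u)-m\big).
\]
Then (\ref{Phi})--(\ref{lower}) yield
\begin{equation}\label{key}
\sum_ip_id_i+\eta\sum_{i\le4}(u_i-u_i^\circ)+\alpha_5(u_5-w^\circ)\le0 .
\end{equation}

\step{5}{The limit is the target.}
By (\ref{key}), $\sum_ip_id_i\le4\eta$, so every $d_i<\delta$. Consider a member of group $i\ge2$ who is inactive, or who does not use his group's target narrative. Since $b_i(u)\ge w^\circ$, he has $\lambda(x_i(u)-x)\ge\delta-o(1)$. Each of these groups must therefore eventually contain active types who use the target narrative.

The root of an $N^a$ line is at most $\beta$, and the root of an $N^*$ line is at most $\frac12$. Applying this to groups $5$ and $4$ gives
\[
u_4\ge u_5\frac{\beta^\circ-\theta_4}{\beta^\circ-\theta_5}\ge u_4^\circ,\qquad
u_3\ge u_4\frac{1/2-\theta_3}{1/2-\theta_4}\ge u_3^\circ .
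\]
Suppose $u_2<u_2^\circ$. Then
\[
x_2(u)-1=\frac{2\big[\theta_2(u_1-u_1^\circ)+\theta_1(u_2^\circ-u_2)\big]}{\theta_2-\theta_1}\ge u_2^\circ-u_2 .
\]
Since $x\le1$, we get $p_2d_2\ge p_2\lambda(u_2^\circ-u_2)>\eta(u_2^\circ-u_2)$, which contradicts (\ref{key}).

Every term in (\ref{key}) is thus nonnegative, so $u=u^\circ$ and all $d_i=0$. Within each group, plans therefore converge in probability to the target plan. The ratio $b/x$ identifies the narrative, so the share using the target narrative tends to one. The sequence of optima was arbitrary. Hence $F_\varepsilon$ has the stated properties for all small $\varepsilon$. $\blacksquare$

\head{Proposition \ref{concave}}
Let $u=F(k^*)$. The no-information equilibrium $E(\frac12)$ yields
\[
W^*=\tfrac34-2S(k^*)=\tfrac34u+2H(k^*).
\]
By Lemma \ref{compl}, it suffices to consider complete equilibria. For such an equilibrium, put $v=M/2$, $d=2\rho-1\in[0,1]$ and $j=(\beta-w)/2$. Then
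\[
X=v(1+d),\qquad Z=v(1-d),\qquad\beta=\frac{3-d}4,\qquad w=\max\{\beta v,\ X/2\}.
\]
In particular, $k\le2j\le\beta(1-v)$ and $X\le F(k)\le F(2j)$.

If $d=0$, every active type has $x=z$, so $b/m\le\beta/2$. Since $U\ge\beta-2c$, every active line equals $\beta-2c$, and the equilibrium is $E(\frac12)$. I now show that $d>0$ implies $W<W^*$.

\step{1}{Three inequalities.}
I claim that $v\le F(j)$ and that
\begin{align}
W&\le w+2H(j)+2jvd, \label{I}\\
W&\le w+2H(j)+j\big(F(j)-Z\big). \label{II}
\end{align}
For (\ref{I}), let $c'=\min\{c,j\}$. An active type has
\[
U(c)\le x(\beta-2c')+c'(x-z)\le\max\{\beta-2c,\ w\}+j(x-z).
\]
The final bound also holds for inactive types. Integrating it gives (\ref{I}).

Next, complete $\nu/2$ to a probability measure by adding an atom at zero. By (P1), its mean is $j$. Jensen's inequality gives $v\le F(j)$.

The function $\varphi(\theta)=H(\theta)+(j-\theta/2)F(\theta)$ vanishes at zero. It is concave on $[0,2j]$, since $d\varphi'=(j-\theta/2)\,dF'\le0$ in the sense of measures. Hence
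\[
\int\varphi\,d\nu\le2H(j)+jF(j).
\]
Let $B=\int\theta F\,d\nu$. We have $B\le2jF(k)$, and (P4) gives $B+wF(k)\le\beta X$. Therefore,
\[
\beta B=(2j+w)B\le2j\big(B+wF(k)\big)\le2j\beta X .
\]
Substituting these bounds into $W=w+\int\varphi\,d\nu-jM+B/2$ gives (\ref{II}).

\step{2}{The case $j\ge k^*$.}
Since $w+2H(j)=\beta-2S(j)$, inequality (\ref{I}) gives
\begin{equation}\label{Ib}
W^*-W\ge\frac d4-2\big(S(k^*)-S(j)\big)-2jvd .
\end{equation}
Here $2jvd\le\beta v(1-v)d\le\frac3{16}d$, and $S$ is increasing. Thus $W<W^*$.

From now on, assume $e=k^*-j>0$. Put
\[
\sigma=F(j)-v,\qquad g=u-v,\qquad G=\tfrac34u-w .
\]
Then $0\le\sigma\le g$ and $2e=d/4-G$. Also, $2H(k^*)-2H(j)\ge2ev+e\sigma$. Hence (\ref{II}) gives
\begin{equation}\label{IIb}
W^*-W\ge(1-v)G+\frac{vd}4-(j-e)\sigma-jvd .
\end{equation}

\step{3}{The case $d\le\frac13$.}
Here $w=\beta v$, so $G=(3g+vd)/4$. By (\ref{IIb}),
\[
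W^*-W\ge g\Big[\frac{3(1-v)}4-j\Big]+vd\Big[\frac{2-v}4-j\Big].
\]
This is positive, because $j\le\frac38(1-v)$.

\step{4}{The case $d>\frac13$.}
Here $w=X/2$ and $\beta<\frac23$. If $X\le u$, then $G\ge X/4$, and (\ref{I}) gives
\[
W^*-W>\frac X4-\beta vd=\frac{v(1-d)^2}4\ge0 .
\]
Suppose instead that $X>u$. Then $k^*<2j$, so $\tau=e/j\in(0,1)$.

If $v>\frac34$, then
\[
2\big(S(k^*)-S(j)\big)\le2j(1-v)<\frac1{24},\qquad 2jvd<\frac d8 .
\]
Thus (\ref{Ib}) gives $W^*-W>\frac d8-\frac1{24}>0$.

It remains to treat $v\le\frac34$. Concavity of $F$ and $F(2j)\ge X$ imply $u\ge(1-\tau)F(j)+\tau X$. Equivalently,
\[
\omega:=g-\tau vd\ge(1-\tau)\sigma\ge0 .
\]
In particular, $(j-e)\sigma\le j\omega$. Define
\[
K=8j+3vd=3-d-v(2-d),\qquad\tau_0=\frac{d+v(2d-1)}K .
\]
The identities $4G=3g+v(1-2d)$ and $8\tau j=d-4G$ give $\tau=\tau_0-3\omega/K$. Hence $g=\tau_0vd+8j\omega/K$. Substituting into (\ref{IIb}), we obtain
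\[
W^*-W\ge\frac v4Q+j\omega\Big[\frac{6(1-v)}K-1\Big],
\]
where
\[
Q=(1-v)\Big[1-\frac{5d}2+\frac{d^2}2+3d\tau_0\Big]+\frac{vd(1+3d)}2 .
\]
The coefficient of $\omega$ is nonnegative, because $K\le3-2v\le6(1-v)$. Since $d>\frac13$, we have $\tau_0\ge d(1-v)/(3-d)$. Thus $3d\tau_0\ge\frac{3d^2}{3-d}-\frac32vd^2$, and
\[
Q\ge(1-v)\frac{6-17d+14d^2-d^3}{2(3-d)}+\frac{vd}2 .
\]
The numerator is at least $6-17d+13d^2$, which is positive because its discriminant is $-23$. Hence $W<W^*$. $\blacksquare$

\head{Proposition \ref{convex}}
Fix a complete equilibrium, and let $k_0=k(\rho)$. Define
\[
\alpha=1-\frac{H(k_0)}{k_0F(k_0)},\qquad\delta=\frac{F'(k_0)}{F(k_0)}-\frac1{k_0}.
\]
Since $F$ is convex, $\alpha\ge\frac12$ and $\delta\ge0$.

\step{1}{For every $\theta\in(0,1)$,}
\begin{equation}\label{Hb}
H(\theta)\le\frac\theta{k_0}H(k_0)+\alpha(\theta-k_0)F(\theta).
\end{equation}
This inequality is equivalent to
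\[
H(\theta)-H(k_0)\le(\theta-k_0)\big[\alpha F(\theta)+(1-\alpha)F(k_0)\big].
\]
For $\theta\ge k_0$, it follows from the trapezoid bound for the convex function $F$, together with $\alpha\ge\frac12$.

For $\theta<k_0$, put $L=k_0-\theta$. Let $E_L$ be the mean of $(k_0-c)/L$ conditional on $c\in[\theta,k_0]$. Then
\[
H(k_0)-H(\theta)=L\big[(1-E_L)F(\theta)+E_LF(k_0)\big],
\]
and $E_{k_0}=1-\alpha$. It suffices to show that $E_L\ge E_{k_0}$.

The variable $(k_0-c)/L$ has density proportional to $\exp\psi(rL)$ at $r\in(0,1)$, where $\psi(r)=\log F'(k_0-r)$ is concave and nonincreasing. Almost everywhere, $L\psi'(rL)\ge k_0\psi'(rk_0)$. The ratio of the density for $L$ to the density for $k_0$ is therefore nondecreasing, which gives $E_L\ge E_{k_0}$.

\step{2}{For every $\theta\in(0,1)$,}
\begin{equation}\label{Fb}
F(\theta)\le\frac\theta{k_0}F(k_0)+\delta(\theta-k_0)F(\theta).
\end{equation}
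This says that $\theta/F(\theta)$ lies above its tangent at $k_0$, so it suffices to prove that this function is convex. The density is locally Lipschitz. At a point where it is differentiable, put $\ell=F''/F'\ge0$. Log-concavity gives $F(\theta)\le F'(\theta)\int_0^\theta e^{-\ell r}dr$. Hence
\[
\frac{\theta F'}F\ge\frac{\ell\theta}{1-e^{-\ell\theta}}\ge1+\frac{\ell\theta}2,
\]
where the middle term is read as $1$ if $\ell=0$. Consequently,
\[
\Big(\frac\theta F\Big)''=\frac{F'}{F^2}\Big[\frac{2\theta F'}F-2-\ell\theta\Big]\ge0
\]
almost everywhere, as required.

\step{3}{Comparison with $E(\rho)$.}
Let $J=\int(\theta-k_0)F\,d\nu$. By (P4) and (\ref{krho}),
\[
J\le\kappa M\big(F(k_0)-F(k)\big).
\]
Thus $J<0$ if $k>k_0$. If $k\le k_0$, then $J\le0$ directly, with equality only if $\nu$ is concentrated at $k_0$.

Put $\tau=\int\theta\,d\nu/k_0$. Integrating (\ref{Fb}) gives $M\le\tau F(k_0)$. By (P1), $\beta=\tau k_0+\kappa M\le\tau\rho\beta$, so $\tau\ge1/\rho$. Integrating (\ref{Hb}) now gives
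\[
W=\beta-\tau k_0+\int H\,d\nu\le\beta-\tau S(k_0)+\alpha J\le\beta-\frac{S(k_0)}\rho .
\]
The last expression is the payoff from $E(\rho)$. Equality requires $\nu$ to be a single atom of mass $1/\rho$ at $k_0$. Every active type then has the line $\beta-c/\rho$, and hence the plan prescribed by $E(\rho)$. An optimum exists by Proposition \ref{main} and is complete by Lemma \ref{compl}, so the result follows. $\blacksquare$

\end{document}
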